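\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\yield}{\triangleleft}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Characterization of the Basilica Decomposition]{Characterization and Complexity of the Basilica Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kita's {\em basilica decomposition} describes a graph by a partial order on its factor-components, a partition of each factor-component into classes, and an attachment of each strict upper bound to one class. Kita's structure theorem gives necessary conditions on these data, but they are not sufficient. We strengthen the theorem to a characterization. Our results are the following: (i) a maximal factor-component can be eliminated without changing the rest of the decomposition; (ii) the attachments satisfy a global condition along circuits of factor-components; and (iii) this condition, together with a local one, characterizes the basilica decompositions of graphs. We also compute the decomposition from a maximum matching deterministically in matrix multiplication time, whereas the previous bound is cubic for dense graphs. This exponent is optimal, because computing the order is at least as hard as Boolean matrix multiplication.
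\end{abstract}

\maketitle

\section{Introduction}

This paper determines which structures occur as the basilica decomposition of a graph, and how fast that decomposition can be computed.

A canonical decomposition describes all maximum matchings of a graph through a structure that depends only on the graph. The classical examples are due to Dulmage and Mendelsohn, Kotzig and Lov\'asz, and Gallai and Edmonds; see \cite{lp}. Kita~\cite{isaac,kita} added the {\em basilica decomposition}, which applies to every graph. Its structure theorem says that the factor-components are partially ordered, that each is partitioned into classes, and that each connected piece lying above a factor-component is attached to a single class of it. Kita also computes the decomposition in $O(nm)$ time, where $n$ and $m$ are the numbers of vertices and edges.

That theorem constrains the attachments at one factor-component at a time. We show that attachments at different factor-components constrain one another, and we find all the constraints.
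\begin{enumerate}
\item A maximal factor-component can be deleted and replaced by edges between its neighbors so that the rest of the decomposition is unchanged (Theorem~\ref{thm:elim}).
\item Consider a circuit of factor-components whose steps are edges or order relations. Some member is entered and left at the same class. If there is only one such member, then it lies below all the others (Theorem~\ref{thm:ring}).
\item Prescribe the factor-components, their partitions, the order, and the attachments. These data come from a graph if and only if they satisfy (ii) and a local condition at each factor-component (Theorem~\ref{thm:char}).
\item Given a maximum matching, the decomposition can be computed deterministically in $O(n^\omega)$ time (Theorem~\ref{thm:alg}). Conversely, computing the order is at least as hard as transitive closure (Theorem~\ref{thm:lower}).
\end{enumerate}
Throughout, $\omega>2$ is any number such that Boolean $n\times n$ matrices can be multiplied in $O(n^\omega)$ time; for example, $2.372$ is such a number~\cite{alman}.

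Section~\ref{sec:def} fixes terminology, and Section~\ref{sec:known} reviews earlier work. Sections~\ref{sec:elim}, \ref{sec:ring}, and \ref{sec:char} prove (i), (ii), and (iii) for graphs with perfect matchings. Section~\ref{sec:incons} reduces arbitrary graphs to this case. Section~\ref{sec:alg} proves (iv), and Section~\ref{sec:concl} concludes.

\section{Definitions}\label{sec:def}

\subsection{Factor-components}
Graphs are finite and simple. The set of neighbors of a vertex set $X$ outside $X$ is $N(X)$. A graph is {\em factorizable} if it has a perfect matching, and {\em factor-critical} if deleting any one vertex makes it factorizable. An edge is {\em allowed} if it lies in a maximum matching. The {\em factor-components} are the subgraphs induced by the connected components of the spanning subgraph of allowed edges. A factorizable graph with one factor-component is {\em elementary}.

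\subsection{Alternating Paths}
Unless stated otherwise, $G$ is factorizable, $M$ is a perfect matching of it, and $v'$ is the mate of $v$. A vertex set is {\em closed} if no edge of $M$ leaves it. An alternating path is {\em saturated} if its first and last edges are in $M$. It is {\em forwarding} from $u$ to $v$ if its edges in $M$ cover all its vertices except the end $v$.

An {\em ear} relative to a closed set $X$ consists of a saturated path outside $X$, called its {\em interior}, and one edge from each end of that path to $X$. Its two {\em ends} in $X$ may coincide. It {\em traverses} the sets that its interior meets.

Two distinct vertices $u,v$ are {\em linked} if a saturated path joins them or, equivalently, if $G-u-v$ is factorizable. An edge is allowed exactly when its ends are linked, that is, when it lies in $M$ or on an alternating circuit.

\subsection{Barriers}
A set $X$ is a {\em barrier} if $G-X$ has $|X|$ odd components. Every perfect matching then matches $X$ bijectively into these components. The edge of $M$ leaving an odd component is its {\em stem}. We use the following classical facts~\cite{lp}. Two distinct vertices are not linked if and only if some barrier contains both. If $X$ is a maximal barrier, then all components of $G-X$ are factor-critical.

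\section{The Basilica Decomposition and Aim of This Study}\label{sec:known}

\subsection{Known Structure Theorems}
For factor-components $H$ and $I$, write $H\yield I$ if some union $X$ of factor-components contains both and $G[X]/H$ is factor-critical. Write $u\sim_G v$ if $u$ and $v$ lie in the same factor-component and are equal or not linked. Let $U^*(H)$ be the union of the sets $V(I)$ with $H\yield I$. We call the connected components of $G[U^*(H)\setminus V(H)]$ the {\em towers} of $H$.

\begin{theorem}[Kita {\cite[Sections 6--8 and 10]{kita}}]\label{thm:kita}
The following hold.
\begin{itemize}
\item[(K1)] The relation $\yield$ is a partial order, and $\sim_G$ is an equivalence relation.
\item[(K2)] For each tower $K$ of $H$, the set $N(K)\cap V(H)$ is a nonempty subset of one equivalence class.
\item[(K3)] There is no ear relative to $U^*(H)$.
\item[(K4)] The order $\yield$ is the reflexive and transitive closure of the relation ``some ear relative to $H$ traverses $I$''.
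\end{itemize}
\end{theorem}

The equivalence classes, or simply {\em classes}, form the generalized Kotzig-Lov\'asz decomposition $\PP(G)$. Those inside $H$ form $\PP_G(H)$, which can be finer than $\PP(H)$. For distinct $H\yield I$, the {\em attachment} $\alpha(H,I)$ is the class given by (K2) for the tower containing $I$. For a class $S$, let $U^*(S)$ be the union of $S$ and the towers attached to it. The basilica decomposition consists of the factor-components, $\PP(G)$, $\yield$, and $\alpha$.

We also need two results on barriers.

\begin{theorem}[Lov\'asz \cite{lovasz,lp}]\label{thm:lovasz}
The classes of an elementary graph are its maximal barriers.
\end{theorem}

\begin{theorem}[Kita \cite{barrier}]\label{thm:barrier}
If a maximal barrier $X$ of $G$ meets $S\in\PP_G(H)$, then $X$ contains $S$ and is disjoint from $U^*(H)\setminus U^*(S)$.
\end{theorem}

\subsection{Limitations of the Known Results}
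Lov\'asz's cathedral theorem~\cite{lovasz,lp} characterizes the factorizable graphs in which every added edge creates a new perfect matching. Our construction in Section~\ref{sec:char} borrows its operation of joining vertices of a class to a whole tower. For general graphs, the work closest to Theorem~\ref{thm:ring} is Kita's nonbipartite Dulmage-Mendelsohn decomposition~\cite{dm}, which proves that a relation between classes, defined through edges, is acyclic. Neither result determines which orders and attachments occur in general.

The $O(nm)$ algorithm in \cite{kita} extends that of Carvalho and Cheriyan~\cite{cc} for allowed edges and for the classes of an elementary graph. Inverting a random Tutte matrix finds all linked pairs in matrix multiplication time~\cite{rv,cheriyan}. Those algorithms are randomized and do not compute $\yield$.

\section{Elimination of a Maximal Factor-component}\label{sec:elim}

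In this section, $H$ is a factor-component that is maximal with respect to $\yield$.

\begin{definition}
The graph $G\ominus H$ is obtained from $G-V(H)$ as follows. Join two distinct nonadjacent vertices $u,v$ whenever $G$ has edges $ux,vy$ with $x,y$ in different members of $\PP(H)$. The new edges are {\em fill edges}.
\end{definition}

The next lemma compares alternating paths in the two graphs.

\begin{lemma}\label{lem:elim}
Let $G'=G\ominus H$.
\begin{enumerate}
\item Two vertices of $H$ are linked in $G$ if and only if they are linked in $H$.
\item Two vertices of $G'$ are linked in $G$ if and only if they are linked in $G'$.
\item No alternating circuit of $G'$ contains a fill edge.
\item Let $I,J$ be factor-components of $G$ other than $H$. Then $G$ has an ear relative to $V(I)$ that has given ends and traverses $V(J)$ if and only if $G'$ has one.
\end{enumerate}
\end{lemma}

\begin{proof}
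By (K3), no saturated path of $G-V(H)$ has both ends adjacent to $H$. Hence a saturated path of $G$, or an ear as in (iv), meets $H$ in at most one subpath. This proves (i). In (ii) and (iv), that subpath is saturated, so its ends lie in different members of $\PP(H)$. The subpath and its two adjacent edges can therefore be replaced by one edge of $G'$.

Conversely, consider an alternating path, circuit, or ear of $G'$. The part between two consecutive fill edges would be a saturated path of $G-V(H)$ with both ends adjacent to $H$. So would the remainder of an alternating circuit with one fill edge. This proves (iii). It also shows that a path or ear has at most one fill edge, which we can replace by a path through $H$.
\end{proof}

\begin{theorem}\label{thm:elim}
Let $H$ be a maximal factor-component of $G$.
\begin{enumerate}
\item We have $\PP_G(H)=\PP(H)$.
\item The factor-components of $G\ominus H$ have the same vertex sets, classes, order, and attachments as the factor-components of $G$ other than $H$.
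\item For $I\ne H$, we have $I\yield H$ if and only if $U^*(I)\setminus V(H)$ has neighbors in two classes of $H$. In that case, $N(H)\cap U^*(I)\subseteq U^*(\alpha(I,H))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:elim}(i)--(iii) gives (i) and the claims on vertex sets and classes. A sequence of ears witnessing $I\yield J$ in (K4) contains no ear relative to $H$. So Lemma~\ref{lem:elim}(iv) shows that the order is preserved. The interior of the first ear of such a sequence lies in the same tower of $I$ as $J$. Its ends therefore determine $\alpha(I,J)$ in both graphs. This proves (ii).

Suppose that $U^*(I)\setminus V(H)$ has neighbors in two classes of $H$. A saturated path of $H$ joins these neighbors, so (K3) forces $V(H)\subseteq U^*(I)$. Conversely, let $I\yield H$. By (K4), some ear contained in $U^*(I)$ traverses $H$. It meets $H$ in a saturated path, whose ends are the required neighbors. The last claim follows from (K2).
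\end{proof}

\section{A Global Relationship between the Order and the Classes}\label{sec:ring}

We now extend (K2) to a statement about circuits of factor-components.

\begin{definition}
A {\em link} between two distinct factor-components is an edge joining them or an order relation between them. The {\em port} of an edge at either factor-component is the class containing its end. A relation $I\yield J$ has the port $\alpha(I,J)$ at $I$, and has no port at $J$.

A {\em ring} is a cyclic sequence $H_1,e_1,\dots,H_l,e_l$ with $l\ge2$, where the {\em members} $H_i$ are distinct factor-components and $e_i$ is a link between $H_i$ and $H_{i+1}$. The ring is {\em blocked} at $H_i$ if $e_{i-1}$ and $e_i$ both have ports at $H_i$ and these ports are equal.

A ring is {\em good} if it is blocked at two or more members, or if it is blocked at exactly one member and that member is its least element.
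\end{definition}

For example, let $J$ and $J'$ be adjacent strict upper bounds of $I$. The ring formed by $I\yield J$, an edge, and $I\yield J'$ is good exactly when $\alpha(I,J)=\alpha(I,J')$. This is what (K2) asserts for that edge.

\begin{theorem}\label{thm:ring}
Every ring of $G$ is good.
\end{theorem}

\begin{proof}
We use induction on the number of factor-components. Let $H$ be any maximal one.

\smallskip
{\em Step 1: every ring $R$ that is not blocked at $H$ is good.}
If $R$ avoids $H$, then it is a ring of $G\ominus H$ with the same ports, and the induction hypothesis applies. Otherwise we use a second induction, on the number of links of $R$ at $H$ that are relations.

Suppose that both links at $H$ are edges $ux,vy$, where $x,y\in V(H)$ are inequivalent. If $R$ has only one other member $I$, then Theorem~\ref{thm:elim}(iii) gives $I\yield H$ and $u,v\in\alpha(I,H)$. So $R$ is good. If $R$ has more members, replace $H$ and its links by the edge $uv$ of $G\ominus H$. The resulting ring is good and is blocked at the same members as $R$. If there is only one such member $I$, then $u,v\in U^*(I)$, and hence $I\yield H$. Thus $R$ is good.

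Now suppose that one link at $H$ is a relation, necessarily of the form $I\yield H$. By Theorem~\ref{thm:elim}(iii), there is an edge $f$ from some $J\ne H$ with $I\yield J$ to $H$, whose port at $H$ is not a port of the other link at $H$. If $J=I$, then the port of $f$ at $I$ is $\alpha(I,H)$, and we replace the relation by $f$. If $J\neq I$, then $\alpha(I,J)=\alpha(I,H)$. When $J$ is not a member of $R$, we replace the relation by $I\yield J$ and $f$. In both cases the blocked members are unchanged, and the second induction applies.

It remains to treat the case where $J\ne I$ is a member of $R$. Let $R_1$ consist of $I\yield J$ and the part of $R$ between $J$ and $I$ that avoids $H$. Let $R_2$ consist of $f$ and the part of $R$ between $H$ and $J$ that avoids $I$. Both rings are good. At each member other than $J$, they are blocked exactly when $R$ is. As $R_1$ is not blocked at $J$, it is blocked at some $I_0\ne J$, and so is $R$. Suppose that $R$ is blocked nowhere else. Then $I_0$ is least in $R_1$. The ring $R_2$ can be blocked only at $J$, so $J$ is least in $R_2$. Hence $I_0$ is least in $R$.

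\smallskip
{\em Step 2: the remaining rings.}
Only a ring $R$ blocked at $H$ and nowhere else is left. If $G$ has another maximal factor-component, apply Step~1 to that one. Otherwise, write $R$ as $H,e_1,H_2,\dots,H_l,e_l$. For every $i\ge 2$ there is then a link $r_i$, the relation $H_i\yield H$. A ring using some $r_i$ is not blocked at $H$, so it is good by Step~1.

We claim that $e_{i-1}$ and $r_i$ have the same port at $H_i$ for each $i\ge2$. For $i=2$, use the ring with links $e_1,r_2$. Suppose that the claim holds for $i$. Since $R$ is not blocked at $H_i$, the links $r_i$ and $e_i$ have no common port there. If $i<l$, the ring with links $r_i,e_i,r_{i+1}$ must therefore be blocked at $H_{i+1}$. This proves the claim. For $i=l$, it shows that the ring with links $r_l,e_l$ is blocked nowhere, a contradiction.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ring} excludes data that (K1) and (K2) permit. Take four copies $H,I,J,K$ of $K_2$ whose only strict relations are $H,I\yield J,K$. Let $\alpha(H,J)\ne\alpha(H,K)$ and $\alpha(I,J)=\alpha(I,K)$. The ring $H,J,I,K$ is blocked only at $I$, which is not below $H$. So no graph has this decomposition.
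\end{remark}

\section{Characterization of Basilica Decompositions}\label{sec:char}

We first describe how the towers refine the classes of a factor-component.

\begin{lemma}\label{lem:local}
Let $H$ be a factor-component. Obtain $\hat H$ from $H$ by making $N(K)\cap V(H)$ a clique for each tower $K$ of $H$. Then $\PP_G(H)=\PP(\hat H)$.
\end{lemma}

\begin{proof}
A saturated path between two vertices of $H$ leaves $H$ only along ears, each with its interior in one tower. Replacing these ears by edges gives a saturated path of $\hat H$.

Conversely, let $u,v$ be distinct vertices of $S\in\PP_G(H)$, and let $X$ be a maximal barrier containing both. By Theorem~\ref{thm:barrier}, $X\cap V(H)=S$, and $X$ avoids the towers not attached to $S$. So no edge of $\hat H-S$ joins different components of $G-X$. For each $s\in S$, the component with stem $ss'$ meets $V(H)$ in an odd set. Hence $S$ is a barrier of $\hat H$, and $u,v$ are not linked in $\hat H$.
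\end{proof}

\begin{definition}
A {\em plan} consists of a finite poset $P$, disjoint elementary graphs $H_p$ with vertex sets $V_p$ for $p\in P$, a partition $\PP_p$ of each $V_p$, and a member $\alpha(p,q)$ of $\PP_p$ for each $p<q$. Rings of a plan are defined as before, using only relations as links. We denote by $\mathcal{Q}_p$ the set of connected components of the comparability graph of $\{q:q>p\}$.
\end{definition}

If the rings $p<q<r$ are good, then $\alpha(p,\cdot)$ has a constant value $\alpha(p,Q)$ on each $Q\in\mathcal{Q}_p$. We can now state the main theorem.

\begin{theorem}\label{thm:char}
A plan is the basilica decomposition of a factorizable graph if and only if it satisfies the following two conditions.
\begin{itemize}
\item[(R)] Every ring of the plan is good.
\item[(L)] For each $p$, there are nonempty sets $N_{p,Q}\subseteq\alpha(p,Q)$, one for each $Q\in\mathcal{Q}_p$, such that $\PP_p=\PP(\hat H_p)$. Here $\hat H_p$ is obtained from $H_p$ by making each $N_{p,Q}$ a clique.
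\end{itemize}
\end{theorem}

\begin{proof}
Condition (R) is necessary by Theorem~\ref{thm:ring}. In a graph, each $Q\in\mathcal{Q}_p$ lies in one tower $K$ of $H_p$, and every tower contains some $Q$. Taking $N_{p,Q}=N(K)\cap V_p$ gives (L) by Lemma~\ref{lem:local}.

Conversely, assume (R) and (L). Construct $G$ from the union of the $H_p$ by joining every vertex of $N_{p,Q}$ to every vertex of $V_q$, for all $p$ and all $q\in Q\in\mathcal{Q}_p$. Let $\hat G$ be the same graph with $\hat H_p$ in place of $H_p$. Let $M$ be a union of perfect matchings of the $H_p$. No edge of $M$ lies inside a set $N_{p,Q}$, because that set is contained in a class of $\hat H_p$.

\smallskip
{\em Claim.} Each ear of $\hat G$ relative to $V_p$ has both ends in one set $N_{p,Q}$, and it traverses only sets $V_q$ with $q>p$.

\smallskip
We prove this for all $p$ by induction on the length of the ear. Suppose that its interior leaves some $V_q$ and returns to it. The part in between is a shorter ear relative to $V_q$. That part traverses only sets with indices above $q$, and its ends are joined by a clique edge. Replacing it by this edge gives a shorter ear that has the original ends and traverses $V_q$. The claim follows in this case.

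Otherwise, the ear passes through distinct sets $V_{q_1},\dots,V_{q_r}$, each along a saturated path of $\hat H_{q_i}$. The ends of that path lie in different members of $\PP_{q_i}$. An edge between $V_a$ and $V_b$ exists only if $a,b$ are comparable, and for $a<b$ it has an end in $\alpha(a,b)$. Hence $p,q_1,\dots,q_r$ is a ring that is blocked at no $q_i$. By (R), $p$ is its least element. All the $q_i$ thus lie in one $Q\in\mathcal{Q}_p$, and the ends lie in $N_{p,Q}$. This proves the claim.

\smallskip
An alternating circuit meeting two sets $V_p$ and $V_q$ would now give $p<q<p$. So the factor-components of $G$ are the $H_p$. By the claim and (K4), $H_p\yield H_q$ implies $p\le q$. If $p<q$, then any edge of $M$ in $H_q$ is the interior of an ear relative to $V_p$. Thus the order is the prescribed one.

By the claim, a saturated path of $G$ between two vertices of $V_p$ gives one in $\hat H_p$. Conversely, a saturated path of $\hat H_p$ has at most one edge inside each $N_{p,Q}$. Indeed, the part between two such edges would link two vertices of one class. We replace each edge that is missing from $H_p$, say one inside $N_{p,Q}$, by an ear through some $V_q$ with $q\in Q$. These ears have disjoint interiors, so we obtain a saturated path of $G$. Hence $\PP_G(H_p)=\PP_p$. Finally, $H_q$ has neighbors in $\alpha(p,q)$ for $p<q$, so the attachments are as prescribed.
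\end{proof}

Thus the order alone is subject to no constraint.

\begin{corollary}\label{cor:poset}
Every finite poset is a basilica order, and the factor-components can be any prescribed elementary graphs.
\end{corollary}

\begin{proof}
Choose $v_p\in V_p$. Let $\PP_p=\PP(H_p)$ and $N_{p,Q}=\{v_p\}$, and let $\alpha(p,q)$ be the class of $v_p$. Each ring is blocked at all its minimal elements, so it is good.
\end{proof}

\section{Inconsistent Factor-components}\label{sec:incons}

In this section, $G$ is arbitrary, $M$ is a maximum matching, and $D,A,C$ are the Gallai-Edmonds sets. The order is defined as before. Two distinct vertices of a factor-component are equivalent if deleting both increases the number of vertices exposed by a maximum matching. A factor-component is {\em inconsistent} if it is not factorizable.

We recall the following from \cite[Sections 4, 6, 7, and 9]{kita}. The inconsistent factor-components are given by the connected components of $G[D\cup A]-E(G[A])$, and the others are the factor-components of $G[C]$. The classes of an inconsistent $H$ are the singletons in $D\cap V(H)$ and, if nonempty, $A\cap V(H)$. Every edge leaving $H$ starts in $A\cap V(H)$. Two vertices of a factor-component in $C$ are inequivalent exactly when a saturated path joins them. Any set $X$ witnessing a relation $H\yield I$ satisfies $X\setminus V(H)\subseteq C$.

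Obtain $G^\circ$ by contracting each inconsistent $H$ to a vertex $h$ and adding a pendant vertex $h'$ adjacent to $h$.

\begin{proposition}\label{prop:reduce}
The graph $G^\circ$ is factorizable. Its basilica decomposition is that of $G$, with each inconsistent $H$ replaced by the edge $hh'$ and with $\{h\}$ as the attachment of every strict upper bound of this edge.
\end{proposition}

\begin{proof}
The perfect matchings of $G^\circ$ consist of the edges $hh'$ and a perfect matching of $G[C]$. This identifies the factor-components. An alternating path that leaves $C$ stays in $D\cup A$ in $G$, and ends on a pendant edge in $G^\circ$. So the classes in $C$ agree. A factor-critical graph has no vertex of degree one. Hence a witness of $H\yield I$ also lies in $V(H)\cup C$ in $G^\circ$, and the contracted graphs that define the two orders are the same. The towers, and hence the attachments, therefore agree.
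\end{proof}

It follows that Theorem~\ref{thm:ring} holds for all graphs.

\begin{remark}
Theorem~\ref{thm:char} extends as well. Inconsistent factor-components $H$ must be minimal, have the classes described above, and have all strict upper bounds attached to their Gallai-Edmonds set $A(H)$. Subject to this, the data come from a graph exactly when the plan with each such $H$ replaced by $hh'$ satisfies (R) and (L). For sufficiency, take the graph constructed for that plan, replace $hh'$ by $H$, and move the other edges at $h$ to a vertex of $A(H)$.
\end{remark}

\section{Algorithmic Results}\label{sec:alg}

\subsection{Algorithmic Preliminaries}
All algorithms are deterministic and run on a RAM with words of $\Theta(\log n)$ bits. We first compute the factor-components and a linear extension of $\yield$ in $O(n^2)$ time. We then carry out the eliminations of Theorem~\ref{thm:elim} by matrix products.

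We begin with a method for updating the classes of an elementary graph $\Gamma$. The way it splits trees is adapted from Suurballe and Tarjan~\cite{st}. For a class $S$ and $x\in S$, let $C(x)$ be the component of $\Gamma-S$ containing $x'$. By Theorem~\ref{thm:lovasz}, these are all the components, and they are factor-critical. Let $D_S$ be the digraph on $S$ with an arc $xy$ whenever $x$ has a neighbor in $C(y)$.

\begin{lemma}\label{lem:split}
Let $u\in C(y)$ and $v\in C(z)$ with $y\ne z$. Distinct $p,q\in S$ are linked in $\Gamma+uv$ if and only if $D_S$ has two disjoint paths from $\{y,z\}$ to $\{p,q\}$.
\end{lemma}

\begin{proof}
A perfect matching of $\Gamma+uv-p-q$ must use $uv$. It must then match $S\setminus\{p,q\}$ bijectively into the components other than $C(y)$ and $C(z)$. By factor-criticality, every such bijection extends to a perfect matching. In $D_S$, such a bijection consists of two disjoint paths as stated and of cycles covering the rest. Loops can always serve as these cycles.
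\end{proof}

\begin{lemma}\label{lem:update}
Start with $\Gamma=K_2$ and allow two operations:
\begin{itemize}
\item[(a)] add any set of edges incident with one vertex;
\item[(b)] add an ear on new vertices whose ends are adjacent and inequivalent.
\end{itemize}
If the final graph has $h$ vertices, then $\PP(\Gamma)$ can be maintained through $O(h)$ operations in $O(h^2)$ time. Each inequivalent pair can be reported when it arises.
\end{lemma}

\begin{proof}
Both operations keep $\Gamma$ elementary, and linked pairs remain linked. We store the adjacency matrix and a spanning tree. For each class $S$, we store a table of the components of $\Gamma-S$, the matrix of $D_S$, and a strongly connected spanning subdigraph $D^0_S$. The digraphs $D^0_S$ will have $O(h)$ arcs in total.

{\em Adding an ear.} Let it be $s,v_1,\dots,v_{2k},t$, with $s\in S$ and $t\in T$. The sets $S\cup\{v_2,\dots,v_{2k}\}$ and $T\cup\{v_1,\dots,v_{2k-1}\}$, with even and odd indices respectively, are barriers whose new components are singletons. Every other class remains a barrier because $s,t$ are adjacent. These barriers are therefore the new classes. Both $D_S$ and $D_S^0$ gain the walk $s,v_2,\dots,v_{2k},x$, where $t\in C(x)$, and $T$ is treated in the same way. This costs $O(h)$ per new vertex.

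{\em Adding one edge $uv$.} Say that $S$ {\em separates} $u$ and $v$ if they lie in different components $C(y)$ and $C(z)$. A class that does not separate them remains a class with the same components. It gains at most one arc, and only if it contains $u$ or $v$.

Let $S$ separate them. Cover $S$ by two disjoint out-trees of $D_S^0$ rooted at $y$ and $z$. While an arc $pq$ of $D_S$ joins different trees and $q$ is not a root, delete the tree arc entering $q$. Throughout, each root can be reached from $\{y,z\}$ while avoiding any one other vertex $d$. For the new root $q$, this holds because $d$ misses the tree of $p$ or the tree of $q$. By Menger's theorem and Lemma~\ref{lem:split}, any two roots are linked. At the end, every path from $\{y,z\}$ into a tree passes through its root. So the trees are exactly the new classes.

Let $X$ be one of them, with root $\rho$. The components $C(x)$ with $x\in X\setminus\{\rho\}$ are unchanged. By Theorem~\ref{thm:lovasz}, everything else outside $X$ forms the new $C(\rho)$. We obtain $D_X$ and $D^0_X$ by redirecting to $\rho$ the arcs that leave $X$. In $D_X$ we also add the arc $x\rho$ whenever $x$ has a neighbor in $S\setminus X$. The digraph $D_X^0$ is strongly connected, since $D_S^0$ enters $X$ only at $\rho$.

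We examine a pair of vertices when it is first divided between two trees, and again when we form the new digraphs. The cost is thus $O(1)$ per newly inequivalent pair and $O(h)$ per new class, which is $O(h^2)$ overall.

{\em Adding a set of edges at $u$.} Let $\sigma(v)$ count the classes separating $u$ and $v$. For an edge $vw$ of $\Gamma$, only the classes of $v$ and $w$ contribute to $\sigma(v)-\sigma(w)$. So the spanning tree gives all values of $\sigma$ in $O(h)$ time. If a requested edge $uv$ has $\sigma(v)>0$, we add it and recompute $\sigma$. This increases the number of classes, so it happens at most $h$ times overall. Otherwise, we add each requested edge in constant time.
\end{proof}

\subsection{Depth-first Blossoms}
We use Edmonds' search~\cite{edmonds} in the depth-first form of Gabow and Tarjan~\cite{gt}. For an unvisited vertex $z$, the call $\mathrm{Search}(z)$ visits $z$ and then $z'$. It declares $z$ an {\em entry}, marks it {\em odd}, and creates the {\em blossom} $B_z=\{z'\}$. It then applies the following steps to edges $uv$ with $u\in B_z$ for as long as possible.
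\begin{itemize}
\item If $v$ is unvisited, set $\pi(v')=u$ and call $\mathrm{Search}(v)$.
\item Suppose that $v\in B_a$ for an odd entry $a$ whose call has ended. Let $a=a_1,\dots,a_r$ be the odd entries with $\pi(a_j')\in B_{a_{j+1}}$ for $j<r$ and $\pi(a_r')\in B_z$. Add all $a_j$ and $B_{a_j}$ to $B_z$, and remove the odd marks from the $a_j$. Set $\pi(a_1)=u$ and $\pi(a_{j+1})=a_j$.
\end{itemize}
The sequence in the second step exists. Indeed, all neighbors of $B_a$, including $u$, had been visited when its call ended, so that call was nested in the current one. We start new searches until every vertex is visited. From now on, $B_z$ is the blossom at the end of its call. Let $O_z$ be the set of entries that are odd at that moment and were visited no earlier than $z$.

\begin{lemma}\label{lem:dfs}
The search takes $O(n^2)$ time, including the recording of all $B_z$, $N(B_z)$, and $O_z$. The following hold.
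\begin{enumerate}
\item The sets $B_z\cup\{z\}$ are closed and form a laminar family. The parent map $\pi$ defines a forest, in which $B_z$ induces a subtree rooted at $z'$.
\item Whenever they are defined, $\pi(z')$ is adjacent to $z$ and $\pi(z)$ is adjacent to $B_z$. The vertex $z$ is not an ancestor of $z'$, and no vertex of $B_z$ is an ancestor of $z$.
\item Each $v\in B_z$ has a forwarding path to $z'$ in $G[B_z]$ that contains $c$ and $c'$ whenever it meets a blossom $B_c\subsetneq B_z$. It can be listed in time linear in its length. In particular, $G[B_z]$ is factor-critical.
\item For $a\in O_z$, each vertex of $N(B_a)$ lies in $O_z$ or was visited before $z$.
\item If $z$ lies in the factor-component $H$, then $B_z\subseteq U^*(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each blossom, keep an array giving a neighbor in it, if there is one, for every vertex. There are $O(n)$ steps and absorbed items, each costing $O(n)$ time.

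Statement (i) and the adjacencies in (ii) follow from the steps. Every vertex joins a blossom after its parent, so $z$ is not an ancestor of $z'$. The ancestors of an absorbed $a_j$ are earlier $a_i$, vertices of the old $B_z$, and vertices visited before $z$. None is in $B_{a_j}$. This proves (ii).

For (iii), use induction on the steps. From a vertex of $B_{a_j}$, go to $a_j',a_j,\pi(a_j')$, and continue in the same way through $a_r$ into the old $B_z$. From $a_j$, go to $a_j'$ and follow reversed paths through $B_{a_j},a_{j-1},\dots,a_1,B_{a_1}$ to the edge $vu$. In both cases, finish inside the old $B_z$. The absorbed item containing each vertex is recorded during the step.

For (iv), every neighbor of $B_a$ has been visited. If two blossoms with entries in $O_z$ were adjacent, the call that ended later would have applied the second step. For (v), suppose that $B_z\not\subseteq U^*(H)$. Take an edge of $G[B_z]$ from $U^*(H)$ to a vertex $v$ outside it. Following the path of (iii) from $v$ until it reaches $U^*(H)$ gives an ear, contrary to (K3).
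\end{proof}

\subsection{Computing the Factor-component at a Base}
Fix a blossom $B_a$. Let $J$ consist of $G[B_a]$ and a new vertex $r$, which is matched to $a'$ and may have further neighbors in $B_a$. We grow the factor-component of $r$ in $J$ as a closed set $W$, starting from $\{r,a'\}$. We maintain the following property:
\begin{equation}\label{eq:W}
\text{if $c\in B_a$ is an entry and $B_c$ meets $W$, then $c,c'\in W$.}
\end{equation}
The {\em label} $\ell(v)$ is $v$ itself if $v\in W$, and its nearest ancestor in $W$ otherwise. Distinct $s,t\in W$ are {\em bridged} if they are the labels of the ends of an edge of $J$ not contained in $W$.

\begin{lemma}\label{lem:ear}
For a bridged pair $s,t$ and an edge $uv$ witnessing it, we can find in $O(n)$ time an ear relative to $W$ with ends $s,t$ whose addition preserves \eqref{eq:W}.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, the maximal sets $B_c\cup\{c\}$ over entries $c\in B_a\setminus W$ partition $V(J)\setminus W$. Contract each of these $B_c$ to a node matched with $c$. The map $\pi$ induces a forest on the nodes, with the labels as roots. By Lemma~\ref{lem:dfs}(ii), the sequence $x,x',\pi(x),\pi(x)',\dots$ is a forwarding path $P(x)$ from each node $x$ to its label.

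If $P(u)$ and $P(v)$ are disjoint, they form an ear with $uv$. Otherwise, since their roots differ, some $x$ on the tree path from $u$ to $s$ has its mate $x'$ on the tree path from $v$ to $t$. Choose $x$ nearest to $s$. Then $P(\pi(x))$ and $P(\pi(x'))$ are disjoint, and the path $\pi(x),x',x,\pi(x')$ joins them into an ear. Expanding the blossoms by Lemma~\ref{lem:dfs}(iii) preserves \eqref{eq:W}.
\end{proof}

We keep an auxiliary elementary graph $\Gamma$ on $W$, initially the edge $ra'$. While some bridged pair is inequivalent in $\Gamma$, we add the ear of Lemma~\ref{lem:ear} to $W$ and to $\Gamma$. We then update the labels and add to $\Gamma$ the edge $\ell(u)\ell(v)$ for every $uv\in E(J)$ with $\ell(u)\ne\ell(v)$. Edges are never deleted.

\begin{lemma}\label{lem:root}
At termination, $W$ is the vertex set of the factor-component of $r$ in $J$, and $\PP(\Gamma)$ consists of the classes of $J$ in $W$.
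\end{lemma}

\begin{proof}
We first show that two statements hold throughout, for every maximal barrier $X$ of $J$.
\begin{itemize}
\item[(1)] Either $W$ lies in one component of $J-X$, or $W$ contains the stem of every component that it meets.
\item[(2)] No edge of $\Gamma$ joins different components of $J-X$.
\end{itemize}
Both hold initially. Statement (2) makes $X\cap W$ a barrier of $\Gamma$, because each component with its stem in $W$ meets $W$ in an odd set. Hence each ear that we add has an end outside $X$.

An alternating path that has entered $X$ by an edge outside $M$ can afterwards enter components only through their stems. Consider any ear relative to $W$ that starts in a component $C$ and does not stay in it. In the second case of (1), it leaves $C$ by an edge outside $M$. Each component that it enters later has its stem on the ear, and so is disjoint from $W$. Its other end is therefore in $X$. In the first case of (1), both ends lie in $C$, and in one of its two directions the ear first leaves $C$ by an edge outside $M$. It then contains the stems of all components that it meets, including $C$.

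Thus adding an ear with an end outside $X$ preserves (1). Moreover, under (1) no ear has its ends in different components. Each edge added to $\Gamma$ is an edge of $J$ or, by Lemma~\ref{lem:ear}, joins the ends of an ear. So (2) is preserved too.

Two vertices of $W$ that are not linked in $J$ lie in a common maximal barrier, and are therefore equivalent in $\Gamma$. Each edge of an added ear has inequivalent ends in $\Gamma$, so it is allowed in $J$. Hence $W$ lies in one factor-component.

At termination, let $S$ be a class of $\Gamma$. The sets $\ell^{-1}(C(x))$ for $x\in S$, together with $Z=\ell^{-1}(S)\setminus S$, partition $V(J)\setminus S$. No edge of $J$ joins two of these sets, by the construction of $\Gamma$ and the stopping rule. Each $\ell^{-1}(C(x))$ is therefore odd, since $M$ pairs its vertices outside $W$. So $S$ is a barrier of $J$, and no edge from $S$ to $Z$ is allowed. By the stopping rule, every neighbor of $S$ outside $W$ lies in $Z$. Thus no allowed edge leaves $W$, and no two vertices of $S$ are linked.
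\end{proof}

To implement this procedure, we cut the edge of the forest $\pi$ above each vertex when it joins $W$. Each tree of the cut forest is stored in a balanced search tree, in the preorder of the original forest. Each search-tree node holds the bitwise OR of the adjacency rows below it. This structure is built once for all of $G$, in $O(n^2)$ time. A cut extracts an interval. It takes $O(\log n)$ operations on $n$-bit vectors, which is $O(n)$ time. The OR over an interval has the same cost.

\begin{lemma}\label{lem:roottime}
If $B_a$ is initially one tree of the cut forest and the neighbors of $r$ are given, then the procedure takes $O(n|W|)$ time, where $W$ is the final set.
\end{lemma}

\begin{proof}
A new vertex of $W$ changes two of the sets $\ell^{-1}(s)$, and relabeling takes $O(n)$ time. The vertices bridged with $s$ are the labels, other than $s$, of the neighbors of $\ell^{-1}(s)\setminus\{s\}$ and of the neighbors of $s$ outside $W$. We recompute them in $O(n)$ time for each changed set, scanning the edges at $r$ separately. A witnessing edge is found in $O(n)$ time from such a neighbor.

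All new edges of $\Gamma$ are incident with new vertices. So there are $O(|W|)$ operations of Lemma~\ref{lem:update}. A pair of existing vertices never becomes bridged once it is not. We therefore keep the reported inequivalent pairs on a stack, and discard the top pair whenever it is not bridged.
\end{proof}

\subsection{Computing Factor-components}
We now apply this procedure to all the necessary blossoms.

\begin{theorem}\label{thm:comp}
Given $G$ and a perfect matching, the factor-components and a linear extension of $\yield$ can be computed in $O(n^2)$ time. If $G$ is elementary, so can $\PP(G)$.
\end{theorem}

\begin{proof}
Run the search once. We remove factor-components one at a time, each minimal among those remaining. Let $T$ be the remaining vertex set. By Lemma~\ref{lem:dfs}(v), $B_a\subseteq T$ for every entry $a\in T$.

In each round, let $z$ be the earliest visited vertex of $T$; it is an entry. Form the digraph on $O=O_z\cap T$ with an arc $ac$ whenever $c\in N(B_a)$. We treat its strong components $S$ with sinks first. The factor-component removed for $S$ will contain $S$ and lie in $Y=S\cup\bigcup_{a\in S}B_a$. Hence, by Lemma~\ref{lem:dfs}(iv), the sets $B_a$ with $a\in S$ are odd components of $G[T]-S$ when $S$ is treated.

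For $a\in S$, let $J_a$ consist of $G[B_a]$ and a vertex $r$ adjacent to $N(S)\cap B_a$. Compute the set $W_a$ of Lemma~\ref{lem:root} for $J_a$. We remove
\[
H=G\Bigl[S\cup\bigcup_{a\in S}(W_a\setminus\{r\})\Bigr].
\]

Every perfect matching of $G[T]$ induces one of each $J_a$. By strong connectivity and factor-criticality, every edge between $S$ and these blossoms is allowed. So every perfect matching of $J_a$ extends to $G[T]$. The allowed edges at vertices of $Y$ are therefore the edges between $S$ and the blossoms, and the allowed edges of each $J_a$ inside $B_a$. All neighbors of $r$ lie in $W_a$. A connected factorizable graph in which all edges are allowed has no cut vertex, by parity. So $W_a\setminus\{r\}$ is connected by allowed edges. It follows that $H$ is a factor-component.

Suppose that $H$ is not minimal in $T$. By (K4), some ear in $G[T]$, relative to a factor-component $I\ne H$ with $I\yield H$, traverses $H$. Since $Y\subseteq U^*(H)$, the set $V(I)$ is disjoint from $Y$. The ear enters $Y$ at $S$ by an edge outside $M$. From then on it leaves $S$ only through the stems of the $B_a$, so it cannot leave $Y$. This is a contradiction.

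A round costs $O(n|O|)$ time apart from computing the $W_a$, and it removes all of $O$. Before treating $B_a$, we cut the uncut forest edges with exactly one end in $B_a$. No edge inside $B_a$ has been cut earlier. Otherwise $B_a$ would contain a vertex of an earlier set $W_c$ or, by laminarity, an earlier treated blossom $B_c$ and hence $c'\in W_c$. But the sets $W_c\setminus\{r\}$ have been removed or lie in other blossoms of this round. So Lemma~\ref{lem:roottime} applies. Each edge is cut at most once and $\sum|W_a|=O(n)$, which gives $O(n^2)$ time.

Finally, let $G$ be elementary. Add an edge $yy'$ on new vertices, and join both to both ends of some $xx'\in M$. The new graph $G^+$ is elementary and has the same linked pairs in $V(G)$. Each vertex of $G$ is linked with $x$ or $x'$, so $G^+-y$ is factor-critical. Start the search at $y$. By Lemma~\ref{lem:dfs}(iv), $O_y$ is a barrier containing $y$. Hence $O_y=\{y\}$ and $B_y=V(G^+)\setminus\{y\}$. Lemma~\ref{lem:root} with $J=G^+$ now gives $\PP(G)$.
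\end{proof}

\subsection{Computing the Classes and the Basilica Order}
We group the eliminations into matrix products, as in recursive Gaussian elimination~\cite{bh}.

\begin{lemma}\label{lem:block}
Divide $\{1,\dots,n\}$ into consecutive blocks, and let $X,Y$ be Boolean $n\times n$ matrices. For each block in turn, we must output
\[
\bigvee_{y\text{ in earlier blocks}}X[u,y]\wedge Y[y,x]
\]
for all $u$ and all $x$ in the block. Only then are the columns of $X$ and rows of $Y$ indexed by that block revealed. This can be done in $O(n^\omega)$ time in total.
\end{lemma}

\begin{proof}
Consider an interval of blocks with $s$ indices, to which all contributions from earlier indices have been added. Choose a middle block with at most $s/2$ indices on each side. Treat the left side recursively, and add its contribution to the rest by one product. Output the middle block, add its contribution to the right side by another product, and treat that side recursively. The products cost $O(ns^{\omega-1})$ time. The intervals at depth $d$ are disjoint and have $s\le n/2^d$. They cost $O(n^\omega2^{-d(\omega-2)})$ together, and these bounds sum to $O(n^\omega)$.
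\end{proof}

\begin{theorem}\label{thm:alg}
Given any graph and a maximum matching, its factor-components, classes, basilica order, and attachments can be computed in $O(n^\omega)$ time.
\end{theorem}

\begin{proof}
One Edmonds search finds the Gallai-Edmonds sets in $O(n^2)$ time. By Proposition~\ref{prop:reduce}, we may therefore assume that $G$ is factorizable. Using Theorem~\ref{thm:comp}, list the vertex sets $V_1,\dots,V_k$ of the factor-components so that upper bounds come first. Put $G_1=G$ and $G_{i+1}=G_i\ominus G_i[V_i]$. By Theorem~\ref{thm:elim}, this is well defined, and the classes of $G$ in $V_i$ are those of the elementary graph $G_i[V_i]$.

For $x\in V_i$, let $L[u,x]=1$ exactly when $ux\in E(G_i)$. For $y\in V_i$, let $X[u,y]=1$ exactly when $u\in V(G_{i+1})$ and $L[u,x]=1$ for some $x\in V_i$ inequivalent to $y$. For $x\in V_i$ and $u\in V(G_i)\setminus\{x\}$, the definition of fill edges gives
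\[
L[u,x]=[ux\in E(G)]\ \vee\bigvee_{y\in V_1\cup\dots\cup V_{i-1}}X[u,y]\wedge L[x,y].
\]
Once the columns of $L$ for $V_i$ are known, Theorem~\ref{thm:comp} gives the classes in $V_i$ in $O(|V_i|^2)$ time. The columns of $X$ for $V_i$ then take $O(n|V_i|)$ time. Lemma~\ref{lem:block} thus yields $L$ and all classes.

For each class $S$, let $Z[S,x]=1$ exactly when $x\in U^*(S)$. This matrix gives the order and the attachments. We compute its columns for $V_k,\dots,V_1$ in turn. The entries for $V_i$ are immediate unless $S$ lies in some $V_j$ with $j>i$. In that case, apply Theorem~\ref{thm:elim}(iii) to $G_i$. We have $V_i\subseteq U^*(S)$ exactly when
\[
\bigvee_{u\in V_{i+1}\cup\dots\cup V_k}Z[S,u]\wedge L[u,x]=1
\]
for two inequivalent vertices $x\in V_i$. Lemma~\ref{lem:block} applies again.
\end{proof}

If no matching is given, the algorithm of Micali and Vazirani~\cite{mv} adds $O(\sqrt n\,m)$ time. When a perfect matching is given, we also obtain a deterministic form of the computation in \cite{rv,cheriyan}.

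\begin{corollary}
Given a perfect matching of $G$, all pairs $u,v$ such that $G-u-v$ is factorizable can be found in $O(n^\omega)$ time.
\end{corollary}

\begin{proof}
Attach a path $v,v^*,v^{**}$ to each vertex $v$. The edges $v^*v^{**}$ are minimal factor-components, so we can list them last. The vertices $u,v$ are linked in $G$ exactly when $u^{**},v^{**}$ are linked. By Lemma~\ref{lem:elim}(ii), this holds exactly when $u^*v^*$ is an edge after all of $V(G)$ has been eliminated. Later eliminations add no edges, so $L$ records the answer.
\end{proof}

\subsection{Lower Bounds}
Finally, we show that both the order and the classes encode standard hard problems.

\begin{theorem}\label{thm:lower}
Each of the following reductions takes linear time and produces a graph with $O(n)$ vertices, $O(n+m)$ edges, and a known perfect matching.
\begin{enumerate}
\item The transitive closure of an acyclic digraph with $n$ vertices and $m$ arcs reduces to computing $\yield$.
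\item Finding all vertices on triangles in a graph with $n$ vertices and $m$ edges reduces to computing $\PP(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take an edge $pp'$ for each vertex $p$. For each arc $pq$, join $p$ to $q$ and $q'$. This is a spanning subgraph of the graph that Corollary~\ref{cor:poset} constructs for the reachability order. Its factor-components are therefore the edges $pp'$, and by (K4) its order is contained in reachability. Each arc gives an ear, so the two orders are equal.

For (ii), let $F$ be the given graph. For each vertex $v$, take edges $a_va_v'$ and $b_vb_v'$ and a circuit $s_vx_vt_vy_v$. For each ordered pair $u,v$ adjacent in $F$, add the edges $s_va_u$, $a_u'b_v$, and $b_u't_v$. The vertices $x_v,y_v$ have only the neighbors $s_v,t_v$, so each of the circuits is a factor-component. A perfect matching of $G-x_v-y_v$ must use edges $s_va_u$ and $t_vb_w'$, and then $a_u'b_w$. It exists exactly when $F$ has a triangle $v,u,w$. Thus $v$ lies on a triangle if and only if $x_v\not\sim_G y_v$.
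\end{proof}

A Boolean matrix product can be read from the transitive closure of a digraph with three layers. Theorems~\ref{thm:alg} and \ref{thm:lower} therefore give the following.

\begin{corollary}\label{cor:equiv}
Let $c>2$. The basilica decomposition can be computed from a maximum matching in $O(n^c)$ time if and only if Boolean $n\times n$ matrices can be multiplied in $O(n^c)$ time.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We have strengthened Kita's structure theorem to a necessary and sufficient condition (Theorem~\ref{thm:char}). Its new global part is the condition on rings (Theorem~\ref{thm:ring}), which follows from the elimination of maximal factor-components (Theorem~\ref{thm:elim}). The same elimination shows that the decomposition has the exponent of Boolean matrix multiplication (Corollary~\ref{cor:equiv}). For sparse graphs we have proved only one direction: at every density, the basilica order is at least as hard as transitive closure. We do not know whether the converse reduction can also preserve the number of edges.

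\end{document}
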